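\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Simply Covered Space in High Dimensions]{A Poisson Bound for Simply Covered Space\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A problem of L.~Fejes T\'oth asks how much of space can be covered exactly once by congruent balls. We solve it asymptotically in high dimensions, for every bound on the density that is subexponential in the dimension. If the density is at most $\theta_n\le e^{o(n)}$, the largest proportion of $\R^n$ covered exactly once is $\mu_ne^{-\mu_n}+o(1)$, where $\mu_n=\min\{\theta_n,1\}$. In particular, it never exceeds $1/e+o(1)$. For densities up to one, the covering multiplicity of every asymptotically optimal arrangement has a Poisson limit. Both facts come from one inequality: an arrangement of subexponential density that leaves a proportion $q$ uncovered has at most $q\log(1/q)+o(1)$ of space covered exactly once. The case of exponentially large density is left open.
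\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an {\it arrangement} in $\R^n$, that is, a locally finite family of open unit balls, with repetitions allowed. Unless stated otherwise, $\cA$ is assumed to be periodic with respect to some lattice $\Lambda$ of full rank (see Remark \ref{rem:periodic} for the general case). Choose a point $x$ uniformly from $\R^n/\Lambda$, and let $X(\cA)$ be the number of balls that contain it. Define
\begin{equation}\label{eq:def}
\theta(\cA)=\E X(\cA),\qquad q(\cA)=\P(X(\cA)=0),\qquad \sigma(\cA)=\P(X(\cA)=1).
\end{equation}
These are the {\it density} of $\cA$, the {\it uncovered} proportion of space, and the {\it simply covered} proportion of space.

For a packing, $\sigma$ is the packing density. Overlaps are allowed in \eqref{eq:def}, but they earn nothing, so maximizing $\sigma$ is a relaxation of the sphere packing problem. The question goes back to L.~Fejes T\'oth, who posed it for circles (see \cite{lagerungen}). In the plane a hexagonal arrangement gives $\sqrt{48}-6\approx0.928$, and its optimality was studied by Bal\'azs \cite{balazs} and by Blind and Blind \cite{blind}. Edelsbrunner and Iglesias-Ham \cite{EI} considered packings with penalized overlaps for a family of lattices in $\R^3$.

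In high dimensions packings are useless for this purpose, because their density is exponentially small. On the other hand, balls placed independently at random with density $\theta$ have a $\Pois(\theta)$ multiplicity, which gives $\sigma=\theta e^{-\theta}$ in every dimension. The issue is whether a carefully designed arrangement can do better. The closest earlier work that we know is that of Erd\H os, Few, and Rogers \cite{EFR}. They showed that, for small densities and large dimensions, the proportion covered {\it at least} once cannot be much larger than for a random arrangement. A bound of that type says little about $\sigma$ when $\theta$ is large, since an arrangement may spend nearly all of its density on a small part of space.

The constant $1/e$ is familiar from discrete questions of the same kind. It is the extremal value in the edge-statistics conjecture of Alon et al.\ \cite{AHKT}, proved in \cite{FS,KST,MMNT}. Chao, Xu, and Zakharov \cite{CXZ} showed that random sets maximize the probability that a random flat of $\mathbb F_2^n$ contains exactly one marked point. The corresponding statement for subcubes is a conjecture of Alon, Axenovich, and Goldwasser \cite{AAG}.

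Here we show that random arrangements of balls are asymptotically optimal among all arrangements of density $e^{o(n)}$. No assumption is made on the structure or the separation of the centers.

\subsection{The Largest Simply Covered Proportion}

For $\theta>0$, let
$$\sigma_n(\theta):=\sup\{\sigma(\cA):\ \cA\text{ is an arrangement in }\R^n\text{ with }\theta(\cA)\le\theta\}.$$
Write $H(q):=q\log(1/q)$, with $H(0)=0$. This function is concave on $[0,1]$, has maximum $H(1/e)=1/e$, and is strictly decreasing on $[1/e,1]$.

\begin{thm}\label{th:main}
Let $(\theta_n)_{n\ge1}$ be positive numbers such that
\begin{equation}\label{eq:subexp}
\log(1+\theta_n)=o(n),
\end{equation}
and let $\cA_n$ be an arrangement in $\R^n$ with $\theta(\cA_n)\le\theta_n$. Then the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] The simply covered and uncovered proportions satisfy
\begin{equation}\label{eq:main}
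\sigma(\cA_n)\le H(q(\cA_n))+o(1)\le\frac1e+o(1).
\end{equation}
\item[(b)] With $\mu_n=\min\{\theta_n,1\}$,
$$\sigma_n(\theta_n)=\mu_ne^{-\mu_n}+o(1).$$
\item[(c)] If $\theta_n\to\theta\in(0,1]$ and $\sigma(\cA_n)\to\theta e^{-\theta}$, then $X(\cA_n)$ converges in distribution to $\Pois(\theta)$.
\end{itemize}
\end{thm}

The first inequality in \eqref{eq:main} is asymptotically an equality for random arrangements of any fixed density (Example \ref{ex:random}). Thus it is sharp for every value of $q$. It is proved in Section \ref{sec:proofs} by comparing both sides with the mass of a thin layer along the boundary of the uncovered set:
\begin{itemize}
\item[--] almost every simply covered point can be moved radially into this layer, so the layer is large when $\sigma$ is large;
\item[--] under the heat flow each part of the layer produces a definite amount of entropy, and the total available is about $H(q)$.
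\end{itemize}

Several ingredients have classical sources. The radial estimate \eqref{eq:kneser} is a form of Kneser's inequality for parallel sets \cite{kneser}, and a Gaussian counterpart appears in Nazarov's work on perimeters of convex sets \cite{nazarov}. The entropy formula is de Bruijn's identity \cite{stam}. Bounds of the shape $q\log(1/q)$ on the size of a boundary are known for CNF formulas; see Scheder and Tan \cite{ST}, who use the coding argument of Paturi, Pudl\'ak, and Zane \cite{PPZ}.

\begin{remark}\label{rem:periodic}
Periodicity is only a convenience. Given any locally finite family of unit balls, keep those with centers in $[-T,T)^n$ and repeat them periodically. This does not change the multiplicity on $(-T+1,T-1)^n$. Letting $T\to\infty$ with $n$ fixed shows that $\sigma_n(\theta')$ bounds the upper density of the simply covered set, for every family of upper density less than $\theta'$. (Upper densities are taken along these cubes.) Hence part (b) holds for non-periodic families too.
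\end{remark}

The theorem also restricts the multiplicity of a covering. Coxeter, Few, and Rogers \cite{CFR} proved that the {\it mean} multiplicity of a covering grows at least linearly in $n$. The next statement concerns the {\it typical} multiplicity, and only requires that almost all of space is covered.

\begin{cor}\label{cor:cover}
Let $\cA_n$ be as in Theorem \ref{th:main}. Then $q(\cA_n)\to0$ if and only if $X(\cA_n)\to\infty$ in probability.
\end{cor}

The corollary is proved in Section \ref{sec:cor}. Section \ref{sec:examples} contains examples, and Section \ref{sec:conclusion} describes what remains open.

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{cor:cover}}\label{sec:proofs}

The argument is divided as follows.
\begin{enumerate}
\item[(1)] A typical point does not see two nearby centers at an angle noticeably larger than $\pi/2$ (Section \ref{sec:obtuse}). This is the only step that uses \eqref{eq:subexp} directly.
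\item[(2)] The mass of the boundary layer is at least about $\sigma$ (Section \ref{sec:layer}).
\item[(3)] The mass of the boundary layer is at most about $H(q)$ (Section \ref{sec:entropy}).
\item[(4)] These two bounds give part (a). Applying it to random subfamilies of $\cA_n$ gives parts (b) and (c) (Section \ref{sec:complete}).
\end{enumerate}

Throughout, $\cA_n$ is as in Theorem \ref{th:main}. We may assume that it is nonempty, and we denote its set of centers by $Z_n$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and $t_\pm=\max\{\pm t,0\}$. We repeatedly use the following observation. If $x$ is uniform modulo $\Lambda$ and independent of a random element $\xi$, then for any vector $v(\xi)$, the point $x+v(\xi)$ is again uniform modulo $\Lambda$ and independent of $\xi$.

\subsection{Obtuse Pairs of Centers}\label{sec:obtuse}

For $\eta\in(0,1)$, let $O_n(\eta)$ be the set of points $x$ for which there exist $z,z'\in Z_n$ with
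\begin{equation}\label{eq:obtuse}
|x-z|,\ |x-z'|\le1+n^{-1/3}\qquad\text{and}\qquad\ip{x-z}{x-z'}\le-\eta.
\end{equation}
The expected number of such pairs can be arbitrarily large, because the centers may accumulate in a small region. We therefore count pairs from a perturbed point, after discarding the points that have too many centers nearby.

\begin{lem}\label{lm:obtuse}
For every fixed $\eta\in(0,1)$, $\P(x\in O_n(\eta))\to0$.
\end{lem}

\begin{proof}
Put $\alpha=\eta/4$. Let $\zeta\sim N(0,\frac\alpha nI_n)$ be independent of $x$, and let $x'=x+\zeta$. Given $x\in O_n(\eta)$, fix a pair as in \eqref{eq:obtuse}, with midpoint $m$. Then
$$|x-m|^2=\tfrac14\left(|x-z|^2+|x-z'|^2+2\ip{x-z}{x-z'}\right)\le\tfrac12(1-\eta)+O(n^{-1/3}).$$
By Chebyshev's inequality, with conditional probability $1-o(1)$, uniformly in $x$, the three quantities $|\zeta|^2-\alpha$, $\ip\zeta{x-z}$ and $\ip\zeta{x-z'}$ are at most $n^{-1/3}$ in absolute value. In that case, for a deterministic $\delta_n=O(n^{-1/3})$,
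\begin{gather}
|x'-z|^2,\ |x'-z'|^2\le R_n^2:=1+\alpha+\delta_n,\qquad|x'-m|^2\le\tfrac12(1-\eta)+\alpha+\delta_n,\label{eq:pair}\\
\ip\zeta{x'-m}=|\zeta|^2+\ip\zeta{x-m}\ge\alpha-\delta_n.\label{eq:tail}
\end{gather}

Let $N(x')$ be the number of centers within distance $R_n$ of $x'$. Then $\E N(x')\le\theta_nR_n^n$, so $\P(N(x')>n\theta_nR_n^n)\le1/n$.

Now condition on $x'$ modulo $\Lambda$. This determines the vectors from $x'$ to the centers, and leaves the law of $\zeta$ unchanged. At most $N(x')^2$ pairs satisfy \eqref{eq:pair}. For each of them, $\ip\zeta{x'-m}$ is a centered normal variable with variance $\frac\alpha n|x'-m|^2$. So \eqref{eq:tail} has probability at most
$$\exp\left(-\frac{n(\alpha-\delta_n)^2}{\alpha(1-\eta+2\alpha+2\delta_n)}\right)=\exp\left(-\frac{\alpha n}{1-\eta/2}+o(n)\right).$$
Since $R_n^{2n}\le e^{\alpha n+o(n)}$, a union bound gives
$$\P(x\in O_n(\eta))\le o(1)+n^2\theta_n^2\exp\left(\alpha n-\frac{\alpha n}{1-\eta/2}+o(n)\right),$$
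which tends to zero by \eqref{eq:subexp}.
\end{proof}

\subsection{The Boundary Layer}\label{sec:layer}

Almost every point $x$ has a unique nearest center $z(x)\in Z_n$. Set
$$r(x)=\operatorname{dist}(x,Z_n),\qquad\nu(x)=\frac{x-z(x)}{r(x)},\qquad Y(x)=n\log r(x).$$
Thus $x$ is uncovered exactly when $Y(x)\ge0$.

We use polar coordinates in each Voronoi cell. A {\it ray} is a pair $(z,\omega)\in(Z_n/\Lambda)\times S^{n-1}$. Let $T(z,\omega)$ be the supremum of those $y$ for which $z$ is a nearest center to $z+e^{y/n}\omega$. Let $\mathfrak m$ be the product of counting measure and the uniform probability measure on $S^{n-1}$, multiplied by the ratio of the volume of the unit ball to that of $\R^n/\Lambda$. Since Voronoi cells are convex, every periodic $g\ge0$ satisfies
\begin{equation}\label{eq:polar}
\E g(x)=\int\!\!\int_{-\infty}^{T(z,\omega)}g(z+e^{y/n}\omega)\,e^y\,dy\,d\mathfrak m(z,\omega).
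\end{equation}
Hence $Y=Y(x)$ has density $e^yA(y)$, where $A(y):=\mathfrak m(T>y)$ is non-increasing. In particular,
\begin{equation}\label{eq:kneser}
e^yA(y)\le\int_{-\infty}^ye^uA(u)\,du\le1.
\end{equation}

Fix $\varepsilon\in(0,1)$, and define a Lipschitz approximation to the indicator of the uncovered set by
$$f=\chi(Y),\qquad\chi(y)=\begin{cases}0&y\le-2\varepsilon,\\(2+y/\varepsilon)^2&-2\varepsilon\le y\le-\varepsilon,\\1&y\ge-\varepsilon.\end{cases}$$
Almost everywhere,
\begin{equation}\label{eq:W}
\nabla f=nW\nu,\qquad\text{where}\quad W:=\frac{\chi'(Y)}r\quad\text{satisfies}\quad0\le W\le C_\varepsilon\sqrt f\le C_\varepsilon,
\end{equation}
with $C_\varepsilon=16/\varepsilon$. Note that $W$ vanishes unless $e^{-2\varepsilon/n}\le r\le e^{-\varepsilon/n}$. The mass of the boundary layer referred to above is $\E W$. Also, by \eqref{eq:kneser},
\begin{equation}\label{eq:pq}
q(\cA_n)\le\E f\le q(\cA_n)+2\varepsilon.
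\end{equation}

\begin{lem}\label{lm:layer}
For every fixed $\varepsilon\in(0,1)$, $\E W\ge e^{-2\varepsilon}(\sigma(\cA_n)-2\varepsilon)-o(1)$.
\end{lem}

\begin{proof}
Fix $K>2$. Let $x=z+e^{y/n}\omega$ be a simply covered point, where $z=z(x)$. Then $y<0$, and every other center is at distance at least $1$ from $x$. There are three ranges of $y$ to consider.

\begin{itemize}
\item[--] $-2\varepsilon<y<0$. By \eqref{eq:kneser}, these points have probability at most $2\varepsilon$.

\item[--] $y<-K$. Write $r=e^{y/n}$. The point $z+\sqrt r\,\omega$ is at distance at least $1-(\sqrt r-r)>\sqrt r$ from every other center. Hence $T(z,\omega)>y/2$. By \eqref{eq:polar} and \eqref{eq:kneser}, these points have probability at most
$$\int_{-\infty}^{-K}e^yA(y/2)\,dy\le\int_{-\infty}^{-K}e^{y/2}\,dy=2e^{-K/2}.$$

\item[--] $-K\le y\le-2\varepsilon$. Write $x^*=z+e^{-\varepsilon/n}\omega=x+t\omega$, so that $0<t\le K/n$. Suppose $T(z,\omega)\le-\varepsilon$. Then some center $z'\ne z$ has $|x^*-z'|\le e^{-\varepsilon/n}$. It follows that $1\le|x-z'|\le1+K/n$, and that for large $n$,
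$$2t\ip\omega{x-z'}\le|x^*-z'|^2-|x-z'|^2\le e^{-2\varepsilon/n}-1\le-\frac{3\varepsilon}{2n}.$$
Thus $\ip{x-z}{x-z'}\le-e^{-K/n}\frac{3\varepsilon}{4K}\le-\frac\varepsilon{2K}$, which means $x\in O_n(\frac{\varepsilon}{2K})$. By Lemma \ref{lm:obtuse}, this has probability $o(1)$. The remaining points in this range lie on rays with $T>-\varepsilon$, so by \eqref{eq:polar} they have probability at most $A(-\varepsilon)$.
\end{itemize}

Adding the three bounds gives $\sigma(\cA_n)\le2\varepsilon+2e^{-K/2}+A(-\varepsilon)+o(1)$. On the other hand,
$$\E W\ge\E\chi'(Y)=\int_{-2\varepsilon}^{-\varepsilon}\chi'(y)e^yA(y)\,dy\ge e^{-2\varepsilon}A(-\varepsilon).$$
The lemma follows, since $K$ is arbitrary.
\end{proof}

\subsection{Entropy Produced by the Boundary Layer}\label{sec:entropy}

Let $h=\varphi/\Phi=(\log\Phi)'$. This function is positive, decreasing, and of at most linear growth. With $\gamma\sim N(0,1)$, define
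$$I(\varepsilon):=\int_0^\infty\E\,h\Big(\gamma+\ell+\frac{2\varepsilon}\ell\Big)\,d\ell.$$
Since $\Phi(\gamma)$ is uniform on $(0,1)$, monotone convergence gives
\begin{equation}\label{eq:I}
\lim_{\varepsilon\downarrow0}I(\varepsilon)=\E\int_0^\infty h(\gamma+\ell)\,d\ell=\E[-\log\Phi(\gamma)]=1.
\end{equation}
This identity is the source of the sharp constant.

\begin{ppn}\label{ppn:entropy}
Fix $\varepsilon\in(0,1)$. If $\E W\to w$ and $\E f\to p$ along a subsequence, then $I(\varepsilon)\,w\le H(p)$.
\end{ppn}

We need two lemmas. Fix $\ell>0$. Let $\xi_1,\xi_2$ be standard Gaussian vectors in $\R^n$, independent of each other and of $x$. For $i=1,2$, put $x_i=x+\frac\ell n\xi_i$, and write $W_i,\nu_i,r_i,z_i$ for the values of $W,\nu,r,z(\cdot)$ at $x_i$. Define
$$M_\ell(x)=\E[f(x_1)\mid x],\qquad U_\ell(x)=\tfrac1n\nabla M_\ell(x)=\E[W_1\nu_1\mid x].$$
Since $x_1$ and $x_2$ are conditionally independent given $x$,
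\begin{equation}\label{eq:replica}
|U_\ell(x)|^2=\E\big[W_1W_2\ip{\nu_1}{\nu_2}\mid x\big].
\end{equation}
We treat the negative and positive parts of the inner product separately.

\begin{lem}\label{lm:negative}
For fixed $\varepsilon$ and $\ell$, $\E[W_1W_2\ip{\nu_1}{\nu_2}_-]\to0$.
\end{lem}

\begin{proof}
Fix $\eta\in(0,1/2)$. Since $\E|x_1-x_2|^2=2\ell^2/n$, we have $|x_1-x_2|\le n^{-1/3}$ with probability $1-o(1)$. Suppose that this holds, that $W_1W_2>0$, and that $\ip{\nu_1}{\nu_2}\le-2\eta$. Then $z_1$ and $z_2$ are within distance $1+n^{-1/3}$ of $x_1$, and for large $n$,
$$\ip{x_1-z_1}{x_1-z_2}=r_1r_2\ip{\nu_1}{\nu_2}+\ip{x_1-z_1}{x_1-x_2}\le-\eta.$$
So $x_1\in O_n(\eta)$. Lemma \ref{lm:obtuse} and \eqref{eq:W} now show that the upper limit of the expectation is at most $2\eta C_\varepsilon^2$. Let $\eta\to0$.
\end{proof}

For the positive part we use only one fact about the arrangement: $f$ vanishes on a ball around $z_1$. Put
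$$\gamma_1=\ip{\xi_1}{\nu_1},\qquad D=\ell+\frac{2\varepsilon}\ell-\gamma_1.$$
As $x_1$ modulo $\Lambda$ is independent of $(\xi_1,\xi_2)$, the variable $\gamma_1$ is standard normal and independent of $W_1$.

\begin{lem}\label{lm:positive}
For fixed $\varepsilon$ and $\ell$, there are random variables $\beta_n=\beta_n(x,\xi_1)\in[0,2]$ with $\E\beta_n\to0$ such that, for all large $n$,
$$\ell\,\E\big[W_2\ip{\nu_1}{\nu_2}_+\mid x,\xi_1\big]\ge h(D)\,\big(M_\ell(x)-\beta_n\big)\qquad\text{almost surely on }\{W_1>0\}.$$
\end{lem}

\begin{proof}
Decompose $\xi_1=\gamma_1\nu_1+v_1$ and $\xi_2=t\nu_1+v_2$, with $v_1,v_2\perp\nu_1$. Given $(x,\xi_1)$, the variable $t$ is standard normal and independent of $v_2$. Let
$$\mathcal G=\big\{|\gamma_1|\le n^{1/4},\ |v_2-v_1|^2\le2n+n^{2/3}\big\},\qquad\beta_n=\Phi(-2n^{1/4})+\P(\mathcal G^c\mid x,\xi_1).$$
Given $x_1$ modulo $\Lambda$, the variable $\frac12|v_2-v_1|^2$ is chi-squared with $n-1$ degrees of freedom. Hence $\E\beta_n\to0$.

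Fix $(x,\xi_1,v_2)$ with $W_1>0$, and regard $g(t):=f(x_2)$ as a function of $t$. It is Lipschitz, with values in $[0,1]$. By \eqref{eq:W} and Fubini's theorem, for almost every $v_2$,
\begin{equation}\label{eq:gprime}
g'(t)=\ell\,W_2\ip{\nu_1}{\nu_2}\qquad\text{for almost every }t.
\end{equation}

Suppose that $\mathcal G$ holds. For large $n$ the interval $J=[-2n^{1/4},-D]$ is nonempty, and we claim that $g$ vanishes on it. Indeed, $x_2-z_1=r_1\nu_1+\frac\ell n(\xi_2-\xi_1)$, so
$$\frac n2\left(|x_2-z_1|^2-1\right)=\frac n2(r_1^2-1)+r_1\ell(t-\gamma_1)+\frac{\ell^2}{2n}\left((t-\gamma_1)^2+|v_2-v_1|^2\right).$$
For $t\in J$ we have $\ell(t-\gamma_1)\le-\ell^2-2\varepsilon$ and $|t-\gamma_1|\le3n^{1/4}$. Also $e^{-2\varepsilon/n}\le r_1\le e^{-\varepsilon/n}$. Up to deterministic $o(1)$ errors, the three terms on the right are therefore at most $-\varepsilon$, $-\ell^2-2\varepsilon$ and $\ell^2$. Consequently, for large $n$,
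$$Y(x_2)\le n\log|x_2-z_1|\le\frac n2\left(|x_2-z_1|^2-1\right)\le-3\varepsilon+o(1)<-2\varepsilon,$$
which proves the claim.

In particular, $g(t)\le\int_{-D}^tg'(u)_+\,du$ for $t\ge-D$. Moreover, for $u\ge-D$ we have $\Phi(-u)=\varphi(u)/h(-u)\le\varphi(u)/h(D)$. Thus, on $\mathcal G$,
$$\int g\varphi\le\Phi(-2n^{1/4})+\int_{-D}^\infty g'(u)_+\Phi(-u)\,du\le\Phi(-2n^{1/4})+\frac1{h(D)}\int(g')_+\varphi.$$
Since $\int g\varphi\le1$ always, in all cases
$$\int(g')_+\varphi\ge h(D)\left(\int g\varphi-\Phi(-2n^{1/4})-\mathbf 1_{\mathcal G^c}\right).$$
Now average over $v_2$ and use \eqref{eq:gprime}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:entropy}]
We may assume $w>0$. Then $f\not\equiv0$ for large $n$ in the subsequence, so $M_\ell$ is smooth and positive, and $\partial_\ell M_\ell=\frac\ell{n^2}\Delta M_\ell$. Integration by parts on $\R^n/\Lambda$ gives de Bruijn's identity
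$$\frac d{d\ell}\E H(M_\ell)=\ell\,\E\frac{|U_\ell|^2}{M_\ell}.$$
By Jensen's inequality, $0\le\E H(M_\ell)\le H(\E f)$ for all $\ell$. Therefore
\begin{equation}\label{eq:budget}
\int_0^\infty\ell\,\E\frac{|U_\ell|^2}{M_\ell}\,d\ell\le H(\E f).
\end{equation}

Fix $\ell>0$ and $\delta>0$, and abbreviate $M=M_\ell(x)$. The norm $\|h(D)\|_2$ is finite and does not depend on $n$. So $\E[W_1h(D)\beta_n]\to0$, by the Cauchy--Schwarz inequality. Combining this with \eqref{eq:replica} and Lemmas \ref{lm:negative} and \ref{lm:positive},
\begin{equation}\label{eq:lower}
\ell\,\E\frac{|U_\ell|^2}M\ge\ell\,\E\frac{|U_\ell|^2}{M+\delta}\ge\E\left[W_1h(D)\frac M{M+\delta}\right]-o(1).
\end{equation}
By \eqref{eq:W}, $\E[W_1^2\mid x]\le C_\varepsilon^2M$. Hence
$$\E\left[W_1h(D)\frac\delta{M+\delta}\right]\le C_\varepsilon\|h(D)\|_2\left(\E\frac{\delta^2M}{(M+\delta)^2}\right)^{1/2}\le C_\varepsilon\|h(D)\|_2\sqrt\delta.$$
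Also $\E[W_1h(D)]=\E W\cdot\E h(\gamma+\ell+2\varepsilon/\ell)$, by independence. Letting $n\to\infty$ along the subsequence in \eqref{eq:lower}, and then $\delta\to0$, we obtain
$$\liminf_n\ \ell\,\E\frac{|U_\ell|^2}{M_\ell}\ge w\,\E h\Big(\gamma+\ell+\frac{2\varepsilon}\ell\Big)\qquad\text{for every }\ell>0.$$
Fatou's lemma and \eqref{eq:budget} complete the proof.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{th:main}}\label{sec:complete}

For part (a), it is enough to consider a subsequence along which $\sigma(\cA_n)\to\sigma$ and $q(\cA_n)\to q$, and to show that $\sigma\le H(q)$. Fix $\varepsilon\in(0,1)$, and pass to a further subsequence along which the bounded sequences $\E W$ and $\E f$ converge. Lemma \ref{lm:layer}, Proposition \ref{ppn:entropy} and \eqref{eq:pq} give
$$I(\varepsilon)\,e^{-2\varepsilon}(\sigma-2\varepsilon)\le\max\big\{H(p):\ q\le p\le\min\{q+2\varepsilon,1\}\big\}.$$
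Letting $\varepsilon\to0$ and using \eqref{eq:I} proves (a).

Part (a) applies to every subfamily of $\cA_n$, and this constrains the whole law of the multiplicity. Below, convergence in distribution is understood in the compact space $\{0,1,\ldots,\infty\}$, and $u^\infty=0$ for $0\le u<1$.

\begin{lem}\label{lm:pgf}
Suppose $X(\cA_n)\to X$ in distribution along a subsequence, and let $G(u)=\E u^X$. Then $G(u)^{1/(1-u)}$ is non-increasing on $[0,1)$. If in addition $\theta_n\to\theta<\infty$ along this subsequence, then
\begin{equation}\label{eq:sandwich}
G(0)\ge G(u)^{1/(1-u)}\ge e^{-\theta}\qquad\text{for all }u\in[0,1).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa_n$ be the supremum of $\sigma(\cA)-H(q(\cA))$ over arrangements in $\R^n$ with $\theta(\cA)\le\theta_n$. Applying part (a) to near-maximizers shows that $\limsup\kappa_n\le0$.

Replace $\Lambda$ by a sublattice whose nonzero vectors have length more than $2$, so that the balls in any one $\Lambda$-orbit are disjoint. Delete each orbit of balls independently with probability $u$, treating repeated balls separately, and call the resulting arrangement $\cA_n'$. With $G_n(u)=\E u^{X(\cA_n)}$, the averages of $q(\cA_n')$ and $\sigma(\cA_n')$ over the deletions are $G_n(u)$ and $(1-u)G_n'(u)$. Since $H$ is concave,
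$$(1-u)G_n'(u)\le H(G_n(u))+\kappa_n.$$
The coefficients of $G_n$ lie in $[0,1]$ and converge to those of $G$. Hence $(1-u)G'(u)\le H(G(u))$ on $[0,1)$.

If $G\equiv0$, the first assertion is trivial. Otherwise $G>0$ on $(0,1)$, and there
$$\frac d{du}\,\frac{\log G(u)}{1-u}=\frac{(1-u)G'(u)-H(G(u))}{(1-u)^2G(u)}\le0.$$
Continuity extends the monotonicity to $u=0$. Finally, if $\theta_n\to\theta$, Jensen's inequality gives $G(u)\ge u^\theta$ on $(0,1)$. Since $u^{\theta/(1-u)}\to e^{-\theta}$ as $u\uparrow1$, \eqref{eq:sandwich} follows.
\end{proof}

We turn to part (b). For the lower bound, take a cubical torus of side more than $2$, in which a unit ball has relative volume $b$. Place $N=\lfloor\mu_n/b\rfloor$ centers independently and uniformly. The density is at most $\mu_n\le\theta_n$, and the expected simply covered proportion is $Nb(1-b)^{N-1}$. Letting the torus grow, so that $b\to0$, gives $\sigma_n(\theta_n)\ge\mu_ne^{-\mu_n}$.

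For the upper bound, choose $\cA_n$ with $\sigma(\cA_n)\ge\sigma_n(\theta_n)-1/n$. It is enough to consider a subsequence along which $\theta_n\to\theta\in[0,\infty]$ and $X(\cA_n)$ converges in distribution. If $\theta\ge1$, then $\mu_n\to1$ and \eqref{eq:main} is the required bound. If $\theta<1$, then $G(0)\ge e^{-\theta}>1/e$ by \eqref{eq:sandwich}. Part (a) then gives
\begin{equation}\label{eq:chain}
\lim\sigma(\cA_n)\le H(G(0))\le H(e^{-\theta})=\theta e^{-\theta}.
\end{equation}

For part (c), consider any subsequential limit $X$. The inequalities \eqref{eq:chain} hold for $\theta=1$ as well, and by assumption they are equalities. As $H$ is strictly decreasing on $[1/e,1]$, this forces $G(0)=e^{-\theta}$. Then \eqref{eq:sandwich} gives $G(u)=e^{-\theta(1-u)}$, so $X\sim\Pois(\theta)$. \qed

\subsection{Proof of Corollary \ref{cor:cover}}\label{sec:cor}

If $X(\cA_n)\to\infty$ in probability, then clearly $q(\cA_n)\to0$. Conversely, suppose $q(\cA_n)\to0$, and let $X$ be any subsequential limit. Then $G(0)=0$, so Lemma \ref{lm:pgf} gives $G\equiv0$ on $[0,1)$. Thus $X=\infty$ almost surely. \qed

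\section{Examples}\label{sec:examples}

The following examples show where Theorem \ref{th:main} is sharp, what it excludes, and which hypotheses cannot be dropped.

\begin{example}[Random arrangements]\label{ex:random}
Fix $\theta>0$, and place the centers independently, with density $\theta$, in a torus that is sufficiently large in terms of $n$. The multiplicity is then close to $\Pois(\theta)$, so that $q\to e^{-\theta}$ and $\sigma\to\theta e^{-\theta}=H(e^{-\theta})$. Hence $H$ cannot be replaced in \eqref{eq:main} by a smaller continuous function. If every ball is doubled, then $q$ is unchanged while $\sigma$ becomes zero. So there is no inequality in the opposite direction.
\end{example}

\begin{example}[Excluded multiplicities]
The law $\mathrm{Bin}(k,p)$, with $k\ge1$ and $0<p<1$, has
$$\frac{\P(X=1)}{\P(X=0)}=\frac{kp}{1-p}>k\log\frac1{1-p}=\log\frac1{\P(X=0)}.$$
By \eqref{eq:main}, it is not a limit of multiplicities at subexponential density. Nor can the multiplicity concentrate on a fixed value $j\ge2$. Indeed, the proof of Lemma \ref{lm:pgf} gives $j(1-u)u^{j-1}\P(X=j)\le1/e$ for every limit $X$. Taking $u=1-1/j$ yields $\P(X=j)\le e^{-1}(1-1/j)^{1-j}<1$.
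\end{example}

\begin{example}[Other shapes and unequal radii]
Translates of a cube tile space, and so have $\theta=\sigma=1$. By the Vitali covering theorem, disjoint balls of unrestricted radii can fill all of a torus up to a null set. Thus the bound fails for general convex bodies, and also for balls of arbitrary sizes.
\end{example}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have determined, as $n\to\infty$, the largest proportion of $\R^n$ that congruent balls can cover exactly once, under any subexponential bound on their density. For densities up to one, we have also identified the limiting multiplicity of the optimal arrangements.

This falls short of the problem with no restriction on the density: we do not prove that $\sup_\theta\sigma_n(\theta)\to1/e$. The theorem does limit what a better arrangement could look like. By a diagonal argument, for every $\delta>0$ there is $c>0$ such that $\sigma_n(e^{cn})\le1/e+\delta$ for all large $n$. In an arbitrary arrangement, consider the balls that have at least a fraction $e^{-cn}$ of their volume simply covered. Their simply covered parts are disjoint, so these balls form a subfamily of density at most $e^{cn}$. They therefore contribute at most $1/e+\delta$ to $\sigma$. Any further gain must come from balls that are covered by the others except for an exponentially small part.

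It would also be interesting to know whether $\P(X(\cA_n)=j)\le1/e+o(1)$ for every $j\ge2$. Repeating each ball of a random arrangement $j$ times shows that this would be best possible. The proof of Lemma \ref{lm:positive} does not extend to this case, because the set of points covered fewer than $j$ times need not avoid any individual ball.

\end{document}
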